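\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\kk}{\mathfrak k}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{question}{Question}

\title{Witt vectors and the modular isomorphism problem in class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
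Let $k$ be a field of odd characteristic $p$ and let $P$ be a finite $p$-group of nilpotency class two. We show that the algebra $kP$ determines $P$ up to isoclinism. As an application, we solve the modular isomorphism problem over every such field for the groups of class two whose centre is pure, and for the special $p$-groups. We also obtain the corresponding results on defect groups of Morita equivalent blocks, one of which is nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an algebraically closed field $k$ of characteristic $p$. Let $\OO=W(k)$ be the ring of Witt vectors, with field of fractions $K$. Eisele \cite{EiselePic} used Witt vectors to turn the Picard group of a block over $\OO$ into an algebraic group, with two problems in view: the finiteness of that group, and Donovan's conjecture. He solved the first in \cite{EiseleFinite}, and proofs of the second, over $k$ and over $\OO$, have been announced in \cite{OpenAI}. Donovan's conjecture says that the defect group leaves only finitely many choices for the Morita equivalence class. This article is concerned with the opposite direction, that is, with recovering the defect group from the algebra.

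Here the gap between $\OO$ and $k$ already shows for nilpotent blocks, whose basic algebras are group algebras of $p$-groups. By Roggenkamp and Scott \cite{RS}, a $p$-group $P$ is unique up to conjugation and normalisation inside its $p$-adic group ring. Over $k$, the group $\Pic_k(kP)$ usually has large dimension and moves $P$ far away from its conjugates. In characteristic two there are even non-isomorphic $2$-groups with isomorphic group algebras \cite{GMR}. In odd characteristic the modular isomorphism problem (see \cite{Survey}) remains:

\begin{question}
Which finite $p$-groups $P$ are determined by $kP$?
\end{question}

To our knowledge this is open even in nilpotency class two. Over the prime field $\F_p$ there are positive answers for groups of class two and exponent $p$ (Passi and Sehgal \cite{PS}), and more generally when the derived subgroup $P'$ is central and elementary abelian (Sandling \cite{Sandling}). These arguments read off commutators and powers from sections of the radical. They therefore see $P'$ only modulo $p$-th powers, and they depend on the field being $\F_p$. For larger exponents the closest results treat groups of class two with two generators \cite{BdR} or with cyclic centre \cite{GM}. In both of those families $P'$ is cyclic.

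Our main result recovers the whole commutator map of any group of class two. There is no restriction on exponent, rank or field.

\begin{thm}[see Theorem~\ref{thm isoclinism}]\label{main 1}
Let $P$ be a finite $p$-group of class at most two, with $p$ odd. If the group algebras of $P$ and of a group $Q$ over some field of characteristic $p$ are isomorphic, then $P$ and $Q$ are isoclinic. That is, there are isomorphisms
$$
\gamma:\ P/Z(P)\longrightarrow Q/Z(Q)\qquad\textrm{and}\qquad c:\ P'\longrightarrow Q'
$$
such that $c([x,y])=[\gamma(x),\gamma(y)]$ for all $x,y\in P/Z(P)$.
\end{thm}

Isoclinic groups of equal order have the same character degrees, with multiplicities \cite{Tappe}. Hence $kP$ also determines $\mathbb CP$.

An isomorphism $kP\to kQ$ need not lift to $\OO$, so we lift individual units instead. Certain coefficients of the logarithmic derivative of a unit do not depend on the lift. They define $\OO$-linear maps from $\OO\otimes P/Z(P)$ to $\OO\otimes Q/Z(Q)$, and so retain information modulo all powers of $p$. These maps need not preserve commutators. The main step is to show that they have \emph{adjoints} with respect to the commutator maps. Extracting a square root then gives an isometry. The obstruction to defining it over $\Z_p$ lies in a product of orthogonal groups, and it vanishes by a rank estimate.

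Several of the tools are old. The $p$-adic logarithm on group rings is used as in Oliver's book \cite{Oliver}. Lemma~\ref{lemma socle} is a form of Cartier's observation that logarithmic differentials are fixed by his operator. Reducing questions on systems of forms to rings with involution is the method of Quebbemann, Scharlau and Schulte \cite{QSS}, and rings of adjoints were applied to $p$-groups by Wilson \cite{Wilson}.

Theorem~\ref{main 1} does not settle the question above for all groups of class two, since we do not recover the power maps in general. It does settle it in the following cases.

\begin{thm}[see Theorems~\ref{thm pure} and~\ref{thm special}]\label{main 2}
In the situation of Theorem~\ref{main 1}, assume one of the following:
\begin{enumerate}
\item The centre of $P$ is pure, that is, $Z(P)\cap P^{p^n}=Z(P)^{p^n}$ for all $n$.
\item $P$ is special, that is, $P'=Z(P)=\Phi(P)$.
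\end{enumerate}
Then $P\cong Q$.
\end{thm}

Every isoclinism class of $p$-groups of class two contains groups with pure centre. Examples are the groups of class two and exponent $p$, and the Heisenberg groups over finite rings of $p$-power order. Over $\F_p$, the second case is contained in Sandling's theorem. The passage to algebraically closed fields is what is needed for blocks, to which we return in Corollary~\ref{cor blocks}.

\section{Witt vectors and central commutators}

By extending scalars, it suffices to prove our theorems over the algebraically closed field $k$. For the rest of the article we fix a finite $p$-group $P$ of class at most two and an isomorphism of $k$-algebras
$$
\varphi:\ kP\longrightarrow kQ.
$$
Note that $|Q|=|P|$. We write $[u,v]=uvu^{-1}v^{-1}$ for units, and $[R,R]$ for the span of the elements $ab-ba$ in an algebra $R$. For an abelian group $L$ we let $L[p]$ be the subgroup of elements of order dividing $p$. Tensor products are over $\Z$, and abelian groups occurring in them are written additively.

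\begin{defi}
Let $G$ be a finite $p$-group.
\begin{enumerate}
\item Set $V(kG)=1+\rad(kG)$ and $V(\OO G)=1+\rad(\OO G)$.
\item For $S\leq G$ let $\widehat S$ be the sum of the elements of $S$, and let $I(S)$ be the augmentation ideal of $\OO S$.
\item Let $\cc(G)\subseteq Z(kG)$ be the span of the class sums of the non-central elements of $G$.
\end{enumerate}
\end{defi}

If $G$ has class two, then the class sum of $g$ is $g\widehat S$ with $S=[g,G]$. Recall also that an element of $KG$ lies in $[KG,KG]$ if and only if its coefficients sum to zero over every conjugacy class. The same holds over $k$.

\begin{lemma}\label{lemma log}
The logarithm series defines a homomorphism $V(\OO G)\to KG/[KG,KG]$. In particular, this homomorphism vanishes on commutators and on elements of finite order.
\end{lemma}
\begin{proof}
The series converges because a power of $\rad(\OO G)$ lies in $p\OO G$. For a representation $\rho$ of $G$ over a finite extension of $K$ we have $\operatorname{tr}\rho(\log w)=\log\det\rho(w)$, which is additive in $w$. The common kernel of all characters is $[KG,KG]$.
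\end{proof}

\begin{lemma}[{cf. \cite{BK}}]\label{lemma class}
The map $\varphi$ sends $\cc(P)$ onto $\cc(Q)$, and induces an isomorphism $\varphi_Z:\ kZ(P)\to kZ(Q)$. The group $Q$ has class at most two, and $|Q'|=|P'|$.
\end{lemma}
\begin{proof}
For any $p$-group $G$ we have $\cc(G)=Z(kG)\cap[kG,kG]$. This is an ideal of $Z(kG)$ with complement $kZ(G)$. The largest commutative quotient of $kG$ is $k[G/G']$, and the image of $Z(kG)$ in it is $k[Z(G)G'/G']$. Hence $kG$ determines $|G'|$, $|Z(G)|$ and $|Z(G)\cap G'|$.
\end{proof}

\begin{prop}\label{prop central}
There is an isomorphism $c:\ P'\to Q'$ such that
$$
\varphi(z)\in c(z)\cdot(1+\cc(Q))\qquad\textrm{for all } z\in P'.
$$
\end{prop}
\begin{proof}
Let $\mathcal J$ be the preimage of $\cc(Q)$ in $Z(\OO Q)$. This ideal is spanned by $pZ(\OO Q)$ and the class sums $g\widehat S$ with $S=[g,Q]\neq 1$. As $p$ is odd,
$$
(g\widehat S)^p=|S|^{p-1}g^p\widehat S\in p^2Z(\OO Q)\subseteq p\mathcal J.
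$$
By the binomial theorem, $a^p\in p\mathcal J$ for all $a\in \mathcal J$. Therefore $a^n\in p^{\lfloor n/p\rfloor}\mathcal J\subseteq n\mathcal J$ for $n\geq 1$, and $\log(1+\mathcal J)\subseteq\mathcal J$.

Let $z\in P'$. The unit $\varphi(z)$ is central, so it has a lift of the form $\zeta\cdot(1+\kappa)$, where $\zeta\in\OO Z(Q)$ has augmentation one and $\kappa\in\mathcal J$. It is also a product of commutators in $V(kQ)$. Hence
$$
\zeta\cdot(1+\kappa)=w\cdot(1+pa)
$$
for some $a\in \OO Q$ and a product $w$ of commutators in $V(\OO Q)$. The projection $E:\ KQ\to KZ(Q)$, which discards non-central group elements, kills $[KQ,KQ]$ and maps $\mathcal J$ into $p\OO Z(Q)$. By Lemma~\ref{lemma log},
$$
\log\zeta=E(\log(1+pa))-E(\log(1+\kappa))\in p\OO Z(Q).
$$
Thus $\zeta_1=\zeta\cdot\exp(-\log\zeta)$ is congruent to $\zeta$ mod $p$, has augmentation one, and has logarithm zero.

Every linear character of $Z(Q)$ therefore sends $\zeta_1$ to a root of unity of $p$-power order. We continue as Higman does in \cite{Higman}. By Fourier inversion the coefficients of $\zeta_1$ lie in $\Z[1/p,\mu_{p^\infty}]$. They also lie in $\OO$. Since $p$ is totally ramified in $\Q(\mu_{p^\infty})$ and unramified in $\OO$, they are rational integers. By Parseval's identity their squares sum to one, so $\zeta_1\in Z(Q)$. Both $\varphi(z)$ and $1+\cc(Q)$ map to $1$ in $k[Q/Q']$, and hence $\zeta_1\in Q'$.

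Set $c(z)=\zeta_1$. Then $c$ is the restriction of $\varphi_Z$, so it is an injective homomorphism. It is bijective because $|P'|=|Q'|$.
\end{proof}

\begin{remark}
Taking $Q=P$, we see that the algebraic group $\Pic_k(kP)=\Out_k(kP)$ acts on the finite group $P'$ by group automorphisms.
\end{remark}

From now on we write $N_P=P/Z(P)$ and $N_Q=Q/Z(Q)$.

\begin{corollary}\label{cor quotient}
The map $\varphi$ induces an isomorphism $\bar\varphi:\ kN_P\to kN_Q$, which maps the group algebra of $N_P[p]$ onto that of $N_Q[p]$.
\end{corollary}
\begin{proof}
The kernel of $kP\to kN_P$ is generated by the radical of $Z(kP)$, and likewise for $Q$. This gives $\bar\varphi$.

The kernel of $kQ\to k[Q/Q'[p]]$ contains $\cc(Q)$. By Proposition~\ref{prop central} it contains $\varphi(z)-1$ for all $z\in P'[p]$. Comparing dimensions, we find that $\varphi$ induces an isomorphism $k[P/P'[p]]\cong k[Q/Q'[p]]$. An element $x\in P$ is central modulo $P'[p]$ if and only if $x^p\in Z(P)$. So the image of the centre of $k[P/P'[p]]$ in $kN_P$ is the group algebra of $N_P[p]$. The same holds for $Q$.
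\end{proof}

\section{A commutator pairing on units}

In this section $G$ is a finite $p$-group with a central subgroup $C$ containing $G'$. We set $L=G/C$ and let $\omega:\ L\times L\to G'\leq C$ be the commutator map. For $\eta\in\OO L\otimes L$ and $h\in L$, let $\eta_h\in\OO\otimes L$ denote the coefficient of $h$, and similarly for $\OO L\otimes C$. We extend $\omega$ to an alternating $\OO L$-bilinear map on $\OO L\otimes L$ with values in $\OO L\otimes C$. Let
$$
d:\ \OO L\longrightarrow\OO L\otimes L:\ g\mapsto g\otimes g\qquad (g\in L),
$$
which is an $\OO$-linear derivation. The Frobenius automorphism of $\OO$, and the maps it induces on the modules $\OO\otimes -$, are denoted by $F$.

\begin{defi}
For $u,v\in V(kL)$ choose lifts $\tilde u,\tilde v\in V(\OO L)$. For $h\in L[p]$ define
$$
A_h(u)=(\tilde u^{-1}d\tilde u)_h\in\OO\otimes L,\qquad
b_h(u,v)=\omega(\tilde u^{-1}d\tilde u,\ \tilde v^{-1}d\tilde v)_h\in\OO\otimes G'.
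$$
\end{defi}

\begin{lemma}\label{lemma well defined}
These elements do not depend on the lifts. The map $A_h$ is a homomorphism, $b_h$ is a homomorphism in each argument, and $b_h(u,y)=\omega(A_h(u),y)$ for all $y\in L$.
\end{lemma}
\begin{proof}
Logarithmic derivatives are additive, and $y^{-1}dy=1\otimes y$. So only independence needs proof. Changing $\tilde u$ adds $de$ to $\tilde u^{-1}d\tilde u$, where $e=\log(1+pa)\in p\OO L$. We have $(de)_h=0$ because $h$ is killed by $p$.

Define an $\OO$-linear map $\delta:\ \OO L\otimes L\to\OO L\otimes C$ by $\delta(g\otimes n)=g\otimes\omega(g,n)$. Then $\delta\circ d=0$ and $\delta(a\eta)=\omega(da,\eta)+a\delta(\eta)$. For $\eta=\tilde v^{-1}d\tilde v$ this gives $\delta(\eta)=-\tilde v^{-2}\omega(d\tilde v,d\tilde v)=0$. Hence
$$
\omega(de,\eta)_h=\delta(e\eta)_h=\omega(h,(e\eta)_h),
$$
which is zero since $(e\eta)_h$ is divisible by $p$. The second argument of $b_h$ is handled by skew-symmetry.
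\end{proof}

\begin{lemma}\label{lemma generation}
The group $V(kL)$ is generated by its subgroups $V(k\langle m\rangle)$ for $m\in L$.
\end{lemma}
\begin{proof}
Multiplication $\prod_m V(k\langle m\rangle)\to V(kL)$ is a homomorphism of connected algebraic groups. Its differential is surjective, since the elements $m-1$ span $\rad(kL)$. As $k$ is algebraically closed, it is surjective on $k$-points.
\end{proof}

\begin{lemma}\label{lemma socle}
Let $S=L[p]$ and $u\in V(kS)$. Then $A_h(u)\in k\otimes S$ for all $h\in S$, and the following hold.
\begin{enumerate}
\item $b_0(u,v)=\sum_{h\in S}\omega(A_h(u),A_{-h}(v))$ for all $v\in V(kL)$.
\item If $h\neq 0$, then $A_h(u)\in k\otimes\langle h\rangle$.
\item $\sum_{h\in S}A_h(u)$ is the class of $u-1$ in $\rad(kS)/\rad^2(kS)=k\otimes S$.
\item $A_0(u)=F\bigl(\sum_{h\in S}A_h(u)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\tilde u\in\OO S$. Then $\tilde u^{-1}d\tilde u\in\OO S\otimes S$, which gives the first assertion and (1). The remaining assertions are compatible with products. By Lemma~\ref{lemma generation}, and by factoring polynomials over $k$, we may assume $u=1-s+sg$ with $s\in k$ and $1\neq g\in S$. Then $u^p=1$, and the logarithmic derivative is
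$$
sg(1-s+sg)^{p-1}\otimes g.
$$
The first factor is supported on $\langle g\rangle$. Its coefficients sum to $s$, and its coefficient at the identity is $s^p$.
\end{proof}

Let $\kk(G)$ be the ideal of $kG$ generated by the $\widehat S$, where $S$ runs over the subgroups of $C$ of order $p$. It contains $\widehat S$ for every non-trivial $S\leq C$, and hence it contains $\cc(G)$. The next proposition shows that $b_0$ computes commutators exactly, not just modulo $p$.

\begin{prop}\label{prop commutator}
Let $u,v\in V(kG)$, with images $\bar u,\bar v\in V(kL)$. Assume that $[u,v]\in z\cdot(1+\kk(G))$ for some $z\in G'$. Then
$$
b_0(\bar u,\bar v)=z\qquad\textrm{and}\qquad b_h(\bar u,\bar v)=0\quad\textrm{for } 0\neq h\in L[p].
$$
\end{prop}
\begin{proof}
Set $J=I(C)\cdot\OO G$. Since $\OO G$ is free over $\OO C$ and $I(C)/I(C)^2=\OO\otimes C$, there is an isomorphism
$$
\theta:\ J/J^2\longrightarrow\OO L\otimes C:\ (x-1)g\mapsto\bar g\otimes x\qquad(x\in C,\ g\in G).
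$$
The map $w\mapsto\theta(w-1)$ is a homomorphism on $1+J$. We have $\theta(ab-ba)=\omega(d\bar a,d\bar b)$ for $a,b\in\OO G$, as one checks on group elements.

Choose lifts $\tilde u,\tilde v\in V(\OO G)$ and set $w=z^{-1}[\tilde u,\tilde v]\in 1+J$. Since $[\tilde u,\tilde v]-1=(\tilde u\tilde v-\tilde v\tilde u)\tilde u^{-1}\tilde v^{-1}$, our claim is that $\theta(w-1)_h=0$ for all $h\in L[p]$.

Put $B=C[p]$. For $S\leq B$ of order $p$ let $n_S=\widehat S-p$. Then $n_S^2=-pn_S$. Moreover $n_S\in I(B)^2$, since the product of the elements of $S$ is trivial for odd $p$. Our assumption says that
$$
w-1\in J\cap\Bigl(p\OO G+\sum_S n_S\OO G\Bigr)=pJ+\sum_S n_S\OO G.
$$
All ideals in the last sum lie in the radical. We can therefore factor
$$
w=(1+pj)\cdot\prod_S(1+n_Sa_S)\qquad(j\in J,\ a_S\in\OO G).
$$
Let $\ell$ be the sum of the logarithms of these factors. We have
$$
\log(1+pj)\in pj+pJ^2\qquad\textrm{and}\qquad\log(1+n_Sa_S)\in n_S\OO G\subseteq J^2.
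$$
It follows that
\begin{equation}\label{eqn ell}
\ell\equiv w-1\pmod{J^2}\qquad\textrm{and}\qquad\ell\in p\OO G+\sum_Sn_S\OO G.
\end{equation}
By Lemma~\ref{lemma log} we also have $\ell\in[KG,KG]$.

Let $g\in G$ be a preimage of $h\in L[p]$, and write the part of $\ell$ supported on $Cg$ as $rg$ with $r\in\OO C$. The conjugacy classes inside $Cg$ are cosets of $[g,G]$, and $[g,G]\leq B$ because $g^p$ is central. So $\ell\in[KG,KG]$ implies $r\in I(B)\OO C$. Expand $r$ along a transversal of $B$ in $C$. By \eqref{eqn ell}, each coefficient lies in
$$
I(B)\cap(p\OO B+I(B)^2)=pI(B)+I(B)^2=I(B)^2.
$$
Hence $r\in I(C)^2$, and $\theta(w-1)_h=\theta(\ell)_h=0$.
\end{proof}

We now return to $\varphi$, and identify $P'$ and $Q'$ with a single group $Z$ by means of $c$. Set $M_P=\OO\otimes N_P$ and $M_Q=\OO\otimes N_Q$. The commutator maps extend to alternating $\OO$-bilinear maps $\omega_P$ and $\omega_Q$ on these modules, with values in $\OO\otimes Z$. They are non-degenerate, since $\OO$ is flat over $\Z$.

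\begin{defi}
An \emph{adjoint} of an $\OO$-linear map $\alpha:\ M_P\to M_Q$ is a map $\alpha^*:\ M_Q\to M_P$ such that $\omega_Q(\alpha x,y)=\omega_P(x,\alpha^*y)$ for all $x$ and $y$. Adjoints of maps $M_Q\to M_P$ and of endomorphisms are defined in the same way.
\end{defi}

If an adjoint exists, then it is unique and $\OO$-linear, and $\alpha^{**}=\alpha$ by skew-symmetry. For $h\in N_Q[p]$ let
$$
\alpha_h:\ M_P\longrightarrow M_Q
$$
be the $\OO$-linear extension of the homomorphism $x\mapsto A_h(\bar\varphi(x))$ on $N_P$. Here $A_h$ and $b_h$ are formed with $G=Q$ and $C=Z(Q)$.

\begin{prop}\label{prop adjoint}
Each $\alpha_h$ has an adjoint.
\end{prop}
\begin{proof}
Call $v\in V(kN_P)$ \emph{represented} if there is an $n\in M_P$ with
$$
b_h(\bar\varphi(x),\bar\varphi(v))=\omega_P(x,n)\qquad\textrm{for all } x\in N_P.
$$
We show that every $v$ is represented. By Lemma~\ref{lemma well defined}, the claim then follows by taking $v=\bar\varphi^{-1}(y)$ for $y\in N_Q$. The represented units form a subgroup. By Lemma~\ref{lemma generation} we may therefore assume that $v$ is the image of a unit $v_1\in V(k\langle m\rangle)$ for some $m\in P$.

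Let $x\in P$ and $z=[x,m]$. Consider $G=Q/\langle z\rangle$ with $C=Z(Q)/\langle z\rangle$, so that $L=N_Q$. The image in $kG$ of $\widehat S$, for $1\neq S\leq Q'$, is either zero or the sum over a non-trivial subgroup of $C$. Hence $\cc(Q)$ maps into $\kk(G)$. By Proposition~\ref{prop central}, the composite $kP\to kQ\to kG/\kk(G)$ sends $z$ to $1$. So the image of $x$ commutes with that of $m$, and therefore with that of $v_1$. The pairing $b_h$ for $G$ is the pairing $b_h$ for $Q$ reduced modulo $\OO\otimes\langle z\rangle$. Proposition~\ref{prop commutator} now yields
$$
b_h(\bar\varphi(x),\bar\varphi(v))\in\OO\otimes\langle[x,m]\rangle\qquad\textrm{for all } x\in P.
$$
The left hand side is a homomorphism in $x$. It thus factors through a homomorphism $\psi:\ T\to\OO\otimes T$, where $T=[P,m]$, and $\psi(z)\in\OO z$ for every $z\in T$.

Such a map is multiplication by a scalar. Indeed, let $z_1,\ldots,z_r$ be a basis of $T$ with $z_1$ of maximal order, and write $\psi(z_i)=\lambda_iz_i$. The condition on $z_1+z_i$ shows that $\lambda_i\equiv\lambda_1$ modulo the order of $z_i$. Hence $v$ is represented by $\lambda_1\otimes\bar m$.
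\end{proof}

We call $M_P[p]=k\otimes N_P[p]$ the \emph{socle} of $M_P$. All sums below run over $h\in N_Q[p]$.

\begin{prop}\label{prop identities}
On the socle of $M_P$ the following hold.
\begin{enumerate}
\item $\sum_h\alpha_{-h}^*\alpha_h$ is the identity.
\item $\alpha_h$ has rank at most one for $h\neq 0$.
\item $\alpha_0$ agrees with $F(\sum_h\alpha_h)$, where $F$ acts on $\Hom_\OO(M_P,M_Q)=\OO\otimes\Hom(N_P,N_Q)$.
\end{enumerate}
Moreover, $\alpha_0:\ M_P\to M_Q$ is bijective.
\end{prop}
\begin{proof}
By Corollary~\ref{cor quotient}, Lemma~\ref{lemma socle} applies to $u=\bar\varphi(x)$ for $x\in N_P[p]$. This gives (2) and (3). By Propositions~\ref{prop central} and~\ref{prop commutator} we have $b_0(\bar\varphi(x),\bar\varphi(y))=\omega_P(x,y)$ for all $x,y\in N_P$. For $x\in N_P[p]$, Lemma~\ref{lemma socle}~(1) turns this into
$$
\omega_P(x,y)=\sum_h\omega_Q(\alpha_hx,\alpha_{-h}y)=\omega_P\Bigl(\sum_h\alpha_{-h}^*\alpha_hx,\ y\Bigr),
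$$
which is (1).

By Lemma~\ref{lemma socle}~(3), the restriction of $\sum_h\alpha_h$ to the socle is the map on $\rad/\rad^2$ induced by the isomorphism of Corollary~\ref{cor quotient} between the group algebras of $N_P[p]$ and $N_Q[p]$. So it is injective. By (3), $\alpha_0$ is injective on the socle, and hence injective. Finally $|N_P|=|N_Q|$.
\end{proof}

\section{Descent to an isoclinism}

Let $\mathcal A$ be the ring of endomorphisms of $N_P$ which have an adjoint, and let $\mathcal H$ be the right $\mathcal A$-module of homomorphisms $N_P\to N_Q$ which have an adjoint. Having an adjoint is a linear condition. By flatness,
$$
\Lambda=\OO\otimes\mathcal A\qquad\textrm{and}\qquad\OO\otimes\mathcal H
$$
therefore consist of all $\OO$-linear maps $M_P\to M_P$ and $M_P\to M_Q$, respectively, which have an adjoint. The ring $\Lambda$ carries the $\OO$-linear involution $*$, which commutes with $F$. We write
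$$
\bar\Lambda=\Lambda/\rad(\Lambda)=k\otimes\mathcal A/\rad(\mathcal A),
$$
and $\bar a$ for the image of $a\in\Lambda$.

Each simple factor of $\bar\Lambda$ is a matrix algebra over $k$. The involution either exchanges it with another factor, or acts on it as the adjoint involution of an alternating or a symmetric form. In the last case we call the factor \emph{orthogonal}. Let $\varepsilon\in\bar\Lambda$ be the sum of the identity elements of the orthogonal factors. It is fixed by $F$.

\begin{lemma}\label{lemma rank}
Let $a\in\Lambda$.
\begin{enumerate}
\item If $a$ kills the socle of $M_P$, then $\bar a=0$.
\item If $a$ has rank at most one on the socle of $M_P$, then $\varepsilon\bar a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An endomorphism killing $M_P[p]$ maps the kernel of $p^i$ into that of $p^{i-1}$. So these elements form a nilpotent ideal of $\Lambda$, which proves (1).

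Let $X$ be the simple module of an orthogonal factor. That factor contains a self-adjoint primitive idempotent, namely the projection onto a non-isotropic line. As $p$ is odd, this idempotent has a self-adjoint preimage in $\Lambda$, and a suitable polynomial in the preimage is a self-adjoint idempotent lift $e$. The module $eM_P$ is non-zero, and $\omega_P$ restricts to a non-degenerate alternating map on it. Hence $eM_P$ is not cyclic, that is, $\dim_k e(M_P[p])\geq 2$. So $X$ occurs at least twice as a composition factor of $M_P[p]$. An element acting non-trivially on $X$ therefore has rank at least two on $M_P[p]$. This proves (2).
\end{proof}

The adjoint of a bijection is injective by non-degeneracy, and hence bijective. It follows that the inverse of a bijection with an adjoint again has an adjoint. By Propositions~\ref{prop adjoint} and~\ref{prop identities}, $\OO\otimes\mathcal H=\alpha_0\Lambda$ is thus free of rank one over $\Lambda$. The Noether--Deuring theorem, applied to $\mathcal H/\mathcal H\rad(\mathcal A)$, and the Nakayama lemma give an $\iota\in\mathcal H$ with $\mathcal H=\iota\mathcal A$. Since $\alpha_0\in\iota\Lambda$, the map $\iota$ is bijective. Write
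$$
\alpha_h=\iota a_h\quad(a_h\in\Lambda)\qquad\textrm{and}\qquad s=\iota^*\iota.
$$
Then $s$ is a self-adjoint unit of $\mathcal A$.

\begin{prop}\label{prop orthogonal}
The element $\varepsilon\bar a_0$ is fixed by $F$, and $\varepsilon\bar a_0^*\bar s\bar a_0=\varepsilon$.
\end{prop}
\begin{proof}
Proposition~\ref{prop identities} and Lemma~\ref{lemma rank} give
$$
\sum_h\bar a_{-h}^*\bar s\bar a_h=1,\qquad\varepsilon\bar a_h=0\ \textrm{ for } h\neq 0,\qquad\bar a_0=F\Bigl(\sum_h\bar a_h\Bigr).
$$
Multiply the first and last of these equations by $\varepsilon$.
\end{proof}

\begin{thm}\label{thm isoclinism}
There is an isomorphism $\gamma:\ N_P\to N_Q$ such that $\omega_Q(\gamma x,\gamma y)=\omega_P(x,y)$ for all $x,y\in N_P$. In other words, $(\gamma,c)$ is an isoclinism from $P$ to $Q$.
\end{thm}
\begin{proof}
We look for $\gamma$ in the form $\iota g$, where $g\in\mathcal A$ satisfies $g^*sg=1$. First we find an $F$-fixed solution of this equation in $\bar\Lambda$. In $\varepsilon\bar\Lambda$ such a solution is provided by Proposition~\ref{prop orthogonal}.

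The equation has a solution in $(1-\varepsilon)\bar\Lambda$, since $\bar s^{-1}$ has a square root in $k[\bar s]$. The group $\{u\in(1-\varepsilon)\bar\Lambda\ |\ u^*u=1-\varepsilon\}$ acts simply transitively on the solutions by right multiplication. This group is a product of general linear and symplectic groups, so it is connected. By Lang's theorem \cite{Lang}, one of the solutions is fixed by $F$.

The $F$-fixed elements of $\bar\Lambda$ are those of $\mathcal A/\rad(\mathcal A)$. We thus obtain $g_0\in\mathcal A$ with $t=g_0^*sg_0\in 1+\rad(\mathcal A)$. The self-adjoint unit $t$ has odd order, so $t^{-1}$ has a square root $t_1$ which is a power of $t$. Then $g=g_0t_1$ satisfies $g^*sg=1$, and $\gamma=\iota g$ satisfies $\gamma^*\gamma=1$.
\end{proof}

\section{The isomorphism problem and defect groups}

By Baer's correspondence \cite{Baer}, a $p$-group $G$ of class at most two and odd order becomes a Lie ring $\mathfrak g_G$, with addition $x+y=xy[x,y]^{-1/2}$ and with the commutator as its bracket. This Lie ring determines $G$. The sets $G^{p^n}$ and $p^n\mathfrak g_G$ coincide, and there is an exact sequence of abelian groups
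\begin{equation}\label{eqn extension}
0\longrightarrow Z(G)\longrightarrow\mathfrak g_G\longrightarrow G/Z(G)\longrightarrow 0.
\end{equation}
A subgroup of a finite abelian group is pure if and only if it is a direct summand. So $Z(G)$ is pure if and only if \eqref{eqn extension} splits.

\begin{thm}\label{thm pure}
If the centre of $P$ is pure, then $P\cong Q$.
\end{thm}
\begin{proof}
The map $\varphi_Z$ sends the span of the $p^n$-th powers in $kZ(P)$, which is $k[Z(P)^{p^n}]$, onto $k[Z(Q)^{p^n}]$. Hence $Z(P)\cong Z(Q)$. Since $c$ is the restriction of $\varphi_Z$, it also follows that $c$ preserves heights, computed in $Z(P)$ and $Z(Q)$. A height-preserving isomorphism between subgroups of isomorphic finite abelian $p$-groups extends to an isomorphism of the whole groups. This is the extension step in the Kaplansky--Mackey proof of Ulm's theorem \cite[\S 11]{Kaplansky}. So $c$ extends to an isomorphism $\tilde c:\ Z(P)\to Z(Q)$.

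By Jennings' theorem \cite{Jennings}, the orders of the dimension subgroups $D_m(G)=\prod_{ip^j\geq m}\gamma_i(G)^{p^j}$ of a $p$-group $G$ are determined by the dimensions of the radical layers of $kG$. For class two and odd $p$ we have $D_{p^n}(G)=G^{p^n}$. Hence $\mathfrak g_P$ and $\mathfrak g_Q$ are isomorphic as abelian groups, and
$$
\mathfrak g_Q\cong Z(P)\oplus N_P\cong Z(Q)\oplus N_Q.
$$
Counting elements killed by $p^n$ shows that each such element of $N_Q$ lifts to such an element of $\mathfrak g_Q$. So \eqref{eqn extension} splits for $Q$ as well. After choosing splittings, $\tilde c\oplus\gamma$ is an isomorphism of Lie rings $\mathfrak g_P\to\mathfrak g_Q$ by Theorem~\ref{thm isoclinism}.
\end{proof}

\begin{thm}\label{thm special}
If $P$ is special, then $P\cong Q$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm isoclinism} we have $Z(Q)=Q'=Z$, and $N_P$, $N_Q$ and $Z$ are elementary abelian. In particular, $M_P$ is its own socle and $\Lambda$ is a $k$-algebra. Taking $p$-th powers gives linear maps $\pi_P:\ M_P\to k\otimes Z$ and $\pi_Q:\ M_Q\to k\otimes Z$. The commutator and power maps determine the groups. It therefore suffices to find an $F$-fixed isometry $\gamma:\ M_P\to M_Q$ with $\pi_Q\gamma=\pi_P$.

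We first show that $\alpha_0$ is an isometry with $\pi_Q\alpha_0=\pi_P$. Set $\beta=\sum_h\alpha_h$, so that $\alpha_0=F(\beta)$. For $x,y\in P$, summing the equations of Proposition~\ref{prop commutator} over all $h\in N_Q$ gives $\omega_Q(\beta\bar x,\beta\bar y)=\omega_P(\bar x,\bar y)$. So $\beta$ and $\alpha_0$ are isometries. Now write $\varphi(x)=\sum_{g\in Q}u_gg$. Then $\beta\bar x=\sum u_g\otimes\bar g$ by Lemma~\ref{lemma socle}~(3). Modulo $[kQ,kQ]$ we have
$$
\sum_gu_g^pg^p\equiv\varphi(x)^p\equiv c(x^p),
$$
by Proposition~\ref{prop central}. The outer terms lie in $kZ$, so they are equal. Applying the linear map $kZ\to k\otimes Z:\ z\mapsto 1\otimes z$ gives $\pi_Q\alpha_0=\pi_P$.

Next consider
$$
\mathcal B=\{a\in\Lambda\ |\ \pi_Pa=\pi_Pa^*=0,\ \varepsilon\bar a=0\},\qquad H=\{u\in 1+\mathcal B\ |\ u^*u=1\}.
$$
The subspace $\mathcal B$ is stable under $*$ and $F$, it is closed under multiplication, and $\mathcal B\Lambda\mathcal B\subseteq\mathcal B$. So $H$ is an $F$-stable algebraic group. By the previous paragraph and Proposition~\ref{prop orthogonal}, it contains $\alpha_0^{-1}F(\alpha_0)$. If $H$ is connected, then Lang's theorem gives $u\in H$ with $\alpha_0^{-1}F(\alpha_0)=u^{-1}F(u)$, and $\gamma=\alpha_0u^{-1}$ is as required.

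To prove that $H$ is connected, let $u\in H$. If $-1$ is not an eigenvalue of $u$, then $a=(u-1)(u+1)^{-1}$ is a skew-adjoint element of $\mathcal B$. The rational curve $t\mapsto(1+ta)(1-ta)^{-1}$ then joins $1$ to $u$ inside $H$.

In general, let $e$ be the projection onto the generalised $(-1)$-eigenspace of $u$. It is a polynomial in $u$ vanishing at $1$, so $e\in\mathcal B$. It is self-adjoint because $u^*=u^{-1}$. The element $(1-2e)u\in H$ does not have eigenvalue $-1$, so it remains to show that $1-2e$ lies in the identity component of $H$. As $\varepsilon\bar e=0$, the algebra $\bar e\bar\Lambda\bar e$ has no orthogonal factors. It therefore contains a skew-adjoint unit, which lifts to a skew-adjoint unit $a$ of $e\Lambda e\subseteq\mathcal B$. With inverses taken in $e\Lambda e$, the rational curve
$$
t\mapsto(1-e)+(te+a)(te-a)^{-1}
$$
lies in $H$. It passes through $1-2e$ at $t=0$ and through $1$ at $t=\infty$.
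\end{proof}

By Puig's theorem \cite{Puig}, a nilpotent block over $k$ is Morita equivalent to the group algebra of its defect group. This gives the application to blocks.

\begin{corollary}\label{cor blocks}
Let $B$ and $B'$ be Morita equivalent nilpotent blocks of finite groups over $k$, with defect groups $P$ and $Q$. If $P$ has class at most two, then $P$ and $Q$ are isoclinic. If, in addition, $P$ has pure centre or is special, then $P\cong Q$.
\end{corollary}
\begin{proof}
The algebras $kP$ and $kQ$ are basic and Morita equivalent, and hence isomorphic. Now apply Theorems~\ref{thm isoclinism}, \ref{thm pure} and~\ref{thm special}.
\end{proof}

\begin{remark}
A recent preprint of Zhang and Zhou \cite{ZZ} shows that a block over $k$ which is Morita equivalent to the group algebra of a $p$-group is nilpotent. With their result, Corollary~\ref{cor blocks} holds for an arbitrary block $B'$.
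\end{remark}

\end{document}
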